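\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\q}{\mathfrak q}
\newcommand{\QQ}{\mathfrak Q}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Wild kernels, adeles and capitulation]{Wild kernels, adeles and capitulation in K-groups of global fields}
\author{Claude}
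\date{Autonomous unpublished manuscript}
\subjclass[2020]{19F27, 19D50, 11R70}
\keywords{K-theory, wild kernel, divisible elements, adeles, capitulation}

\begin{abstract}
We prove that the wild kernel of a number field $F$ is the kernel of the map
$K_m(F) \to K_m(\A_F)$ to the K-theory of the ring of adeles. Apart from a known
exception of index two, this kernel is the group of divisible elements. This
strengthens a theorem of Banaszak, which is conditional and treats the completions
one at a time. For global function fields we show that the same map is injective,
although the wild kernel need not vanish. The number field case rests on a
capitulation theorem: the wild kernel dies in every extension field of $F$ whose
absolute Galois group is finitely generated. We also compute the even K-groups of
algebraic fields of this kind in local terms, and we extend the adelic description
of the wild kernel to central simple algebras.
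\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global field, with completions $F_v$ and ring of adeles $\A_F.$
For $m \geq 0$ consider the wild kernel and the group of divisible elements:
$$WK_m(F) := \ker \Bigl( K_m(F) \to \prod_v K_m(F_v) \Bigr), \qquad
\dv K_m(F) := \bigcap_{N \geq 1} N K_m(F).$$
We say that $x \in K_m(F)$ \emph{dies} in an $F$-algebra $B$ if it maps to zero in
$K_m(B).$ Our aim is to show that over a number field the elements of these two
groups die in a much stronger sense than one place at a time, and that over a
function field they do not.
\medskip

For $K_2$ the comparison of the two groups goes back to Bass, Moore and Tate
(see \cite{Ta}), and was completed at the prime $2$ by Hutchinson \cite{Hu}. In higher
degrees most of the work concerns the kernel $K^w_{2n}(F)$ of the higher Hilbert
symbols. For a number field $F$ and $n \geq 1$ this is the group
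$$K^w_{2n}(F) := \{ x \in K_{2n}(F) \, : \, x_v \in \dv K_{2n}(F_v)
\text{ for every place } v \}.$$
Its odd part was studied by Schneider \cite{Sch}, Banaszak \cite{Ba1} and
Nguyen Quang Do \cite{Ng}, and its $2$-part by {\O}stv{\ae}r \cite{Os} and Weibel
\cite{We1}. By \cite{We1} the index of $\dv K_{2n}(F)$ in $K^w_{2n}(F)$ is $2$ if $n$ is
odd and $F$ is \emph{special} in the sense of Hutchinson, and is $1$ otherwise.
A field containing $\mu_4$ is never special.

For number fields the group $WK_m(F)$ was introduced in \cite{BGKZ}. Banaszak
\cite[Theorem 1.9]{Ba2} proved that for a global field the $l$-parts of $WK_m(F)$ and
$\dv K_m(F)$ agree, under two assumptions. The first is that $\mu_4 \subset F$ if
$l = 2.$ The second is that for $v \mid l$ the $l$-primary torsion of $K_m(F_v)$ maps
isomorphically onto that of $K^{et}_m(F_v).$
\medskip

We make neither assumption, and we replace the completions by a much larger class of
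fields and rings. Call a field $L$ of characteristic $0$ \emph{$l$-small} if
$L(\mu_l)^{\times}/L(\mu_l)^{\times l}$ is finite, and \emph{small} if it is $l$-small
for every prime $l.$ Every field of characteristic $0$ with topologically finitely
generated absolute Galois group is small. Examples are the local fields, the
pseudo-finite fields, and the fixed field of any finite set of automorphisms of
$\overline{\Q}.$ Our main result is the following.

\begin{theorem}\label{main}
Let $F$ be a number field, let $n \geq 1$ and let $x \in K_{2n}(F).$ Each of the
following statements implies all the others:
\begin{enumerate}
\item $x \in K^w_{2n}(F);$
\item $x$ dies in every small field containing $F;$
\item there are finite extensions $F_1, \dots, F_t$ of $F$ such that $x$ dies in each
$F_j,$ and every completion $F_v$ receives an $F$-embedding of some $F_j;$
\item $x$ dies in $\A_F;$
\item $x \in WK_{2n}(F).$
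\end{enumerate}
\end{theorem}

\begin{corollary}\label{maincor}
For every number field $F$ and every $m \geq 0:$
$$\dv K_m(F) \, \subset \, WK_m(F) \, = \, \ker \bigl( K_m(F) \to K_m(\A_F) \bigr).$$
The inclusion is an equality, unless $F$ is special and $m \equiv 2 \bmod 4.$ In that
case it has index $2.$
\end{corollary}

Condition (4) is not a formal consequence of (5), because K-theory does not commute
with infinite products of rings. In positive characteristic the two conditions are as
far apart as they can be.

\begin{theorem}\label{ff}
Let $F$ be a global function field and let $m \geq 0.$ Then
$WK_m(F) = \dv K_m(F),$ while the map $K_m(F) \to K_m(\A_F)$ is injective.
\end{theorem}

\noindent
The first assertion is in \cite{Ba2}, except for the $2$-part when
$\mu_4 \not\subset F.$ Examples with nonzero wild kernel are given in
\cite[section 4.2]{Ba2}.
\medskip

We now describe the contents. Section 2 fixes the notation and lists the results that
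we quote. Section 3 gives a local-global principle for K-theory with coefficients,
valid at all primes and in the presence of real places. In section 4 we construct
large families of cyclic extensions in which a given divisible element dies. In
section 5 we deduce that $K^w_{2n}(F)$ dies in every small field, and we draw two
consequences. The first is a uniform principal ideal theorem.

\begin{theorem}\label{uniform}
Let $F$ be a number field and let $n, r \geq 1.$ There is a finite solvable Galois
extension $M/F$ such that $K^w_{2n}(F)$ dies in $M^H$ for every subgroup
$H \subset G(M/F)$ generated by $r$ elements.
\end{theorem}

The second says that over a small algebraic field the Moore exact sequence becomes an
isomorphism. For a place $w$ of an algebraic extension $L$ of $\Q,$ let $L_w$ be the
union of the completions at $w$ of the number fields contained in $L.$

\begin{theorem}\label{structure}
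Let $L$ be a small algebraic extension of $\Q.$ For every $n \geq 1$ localization gives
an isomorphism
$$K_{2n}(L) \,\, \stackrel{\cong}{\longrightarrow} \,\, \bigoplus_w K_{2n}(L_w)_{tor}.$$
For each prime $l$ only finitely many of the summands have nonzero $l$-torsion.
\end{theorem}

Section 6 contains the proofs of Theorem \ref{main}, Corollary \ref{maincor} and
Theorem \ref{ff}. It also treats a central simple $F$-algebra $A,$ for which we put
$WK_m(A) := \ker (K_m(A) \to \prod_v K_m(A \otimes_F F_v)).$

\begin{theorem}\label{csa}
Let $A$ be a central simple algebra over a number field $F.$ For every $n \geq 1:$
$$\dv K_{2n}(A) \, \subset \, WK_{2n}(A) \, = \,
\ker \bigl( K_{2n}(A) \to K_{2n}(A \otimes_F \A_F) \bigr).$$
\end{theorem}

\noindent
For $K_2$ and the finite places, the inclusion is due to Guo and Kuku \cite{GK}. We do
not determine its index when $A$ is not split.
\medskip

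Several ideas are taken from earlier work. Section 4 adapts to K-groups the method by
which Gras \cite{Gr}, Kurihara \cite{Ku} and Bosca \cite{Bo} make ideals principal in
abelian extensions. Lemma \ref{genus} is a form of the genus theory of \cite{Ka},
\cite{KM} and \cite{AM}. Picard groups of cyclotomic extensions are used to describe
wild kernels in \cite{Ke} and \cite{We1}. The comparison of spectral sequences in
section 3 follows \cite{RW}. The new point is to produce a whole free module of
characters, such that every character of maximal order in it cuts out a field in which
the given element dies. Once the rank of this module is large enough, one of these
fields must lie in any prescribed small field.

\section{Notation and known results}

\subsection{Notation}
\begin{enumerate}
\item $l$ denotes a prime different from the characteristic, and $n \geq 1$ an integer.
\item For an abelian group $X,$ we write $X_l$ for the $l$-primary torsion subgroup,
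$X[N]$ and $X/N$ for the kernel and cokernel of multiplication by $N,$ and
$\dv X := \bigcap_{N \geq 1} NX.$
\item $G_L$ is the absolute Galois group of a field $L.$
\item $\mathcal{O}_v$ and $k_v$ are the valuation ring and the residue field of a
nonarchimedean completion $F_v.$
\item $x_v$ is the image over $F_v$ of a class $x$ defined over $F.$
\item $r_2(F)$ is the number of complex places of a number field $F.$
\item $W := \Q_l/\Z_l$ and $T := \Z_l(n+1).$
\item $H^j$ is \'etale cohomology, continuous if the coefficients are $l$-adic.
\end{enumerate}

K-theory commutes with finite products and with filtered direct limits of rings. An
element which dies in a field extension of finite degree $d$ is killed by $d,$ by the
transfer. An element which dies in an arbitrary field extension dies in a finitely
generated subalgebra, hence in a finite extension, so it is torsion. We also use Sah's
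lemma: if $g$ is central in a group $G,$ then $g - 1$ kills $H^1(G, X).$

\subsection{K-groups of number fields and local fields}\label{known}
The following facts can be found in \cite[Chapter VI]{We2}.

Let $F$ be a number field. The group $K_{2n}(F)$ is torsion, and the kernel
$K_{2n}(\mathcal{O}_F)$ of the residue maps is finite. In particular $K^w_{2n}(F)$ is
finite. The group $K_{2n+1}(F)$ is finitely generated, of rank $r_2(F)$ if $F$ is
totally imaginary.

For every place $v$ of $F$ the subgroup $\dv K_{2n}(F_v)$ is divisible and has finite
index in $K_{2n}(F_v).$ For archimedean $v$ this is due to Suslin. For finite $v$ it
holds because all the groups $K_{2n}(F_v)/N$ are subquotients of the finite group
$K_{2n}(F_v, \widehat{\Z}) \cong H^2(F_v, \widehat{\Z}(n+1)).$ The map to this finite
group is the higher Hilbert symbol, and its kernel is $\dv K_{2n}(F_v).$

Let $F$ be any global field and let $v$ be nonarchimedean, of residue characteristic
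different from $l.$ By rigidity $K_{2n}(\mathcal{O}_v)_l = 0,$ and $K_{2n}(F_v)_l$ is
finite. Hence each element of $K_{2n}(F)_l$ dies in almost all $F_v.$

We will need the following case of the results recalled in the introduction. It is
contained in the first, unconditional, part of \cite[Theorem 1.9]{Ba2}:
\begin{equation}\label{wdiv}
K^w_{2n}(F)_l = \dv K_{2n}(F)_l \quad \text{for every number field } F \supset \mu_{2l}.
\end{equation}

\subsection{Comparison with cohomology}
Let $\Lambda$ be $\Z/l$ or $W,$ and let $L$ be a field. By the norm residue theorem
\cite{V}, the motivic spectral sequence \cite[VI.4]{We2} takes the form
\begin{equation}\label{ss}
H^j(L, \Lambda(i)) \,\, \Rightarrow \,\, K_{2i-j}(L, \Lambda), \qquad 0 \leq j \leq i.
\end{equation}
It is natural in $L.$ For $r \geq 2$ the differential $d_r$ goes from the position
$(j, i)$ to $(j + 2r - 1, \, i + r - 1).$ Only finitely many terms contribute to each
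total degree.

Let $B$ be a ring of $S$-integers, with $1/l \in B,$ in a number field containing
$\mu_{2l}.$ By the Quillen--Lichtenbaum conjecture, now a theorem (see
\cite[sections 2.3 and 5.2]{Ba2}), the maps of Dwyer and Friedlander \cite{DF} give
isomorphisms, natural in $B:$
\begin{equation}\label{QL}
K_{2n}(B)_l \cong H^2(B, T), \qquad K_{2n+1}(B) \otimes \Z_l \cong H^1(B, T).
\end{equation}

\section{Local-global principles with torsion coefficients}

In this section $F$ is any number field, $S$ is a finite set of places of $F,$ and
$\Lambda$ is $\Z/l$ or $W.$

\begin{lemma}\label{cohlg}
Let $0 \leq j \leq i.$ If $j$ is even, then
$H^j(F, \Lambda(i)) \to \prod_v H^j(F_v, \Lambda(i))$ is injective. If $j$ is odd, then
$H^j(F, \Lambda(i)) \to \bigoplus_{v \in S} H^j(F_v, \Lambda(i))$ is surjective.
\end{lemma}

\begin{proof}
The case $j = 0$ is clear. For $j \geq 3$ the local groups vanish at the places which
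are not real, and the global group is the direct sum of the groups at the real places
\cite[(8.6.10)]{NSW}.

Let $j$ be $1$ or $2.$ Let $U_k \subset H^1(F, \Z/l^k(1-i))$ consist of the classes which
vanish at all $v \notin S,$ and let $U_k^0 \subset U_k$ consist of those which vanish
at all $v.$ For the coefficients $\Z/l^k(i),$ Poitou--Tate duality
\cite[(8.6.7), (9.2.2)]{NSW} shows that the kernel for $j = 2$ is dual to $U^0_k,$ and
the cokernel for $j = 1$ is dual to $U_k/U_k^0.$ By Chebotarev's theorem
$$U_k \subset H^1(\Delta_k, \, \Z/l^k(1-i)),$$
where $\Delta_k$ is the image of $G_F$ in the automorphism group of $\Z/l^k(1-i).$
So $U_k$ is finite. It vanishes if $k = 1$ or $i = 1,$ since then $|\Delta_k|$ is prime
to $l.$ This settles the case $\Lambda = \Z/l.$

For $\Lambda = W$ we pass to the direct limit over $k.$ A class in $H^2(F, \Z/l^k(i))$
has only finitely many nonzero local components, so it suffices to show that
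$\varprojlim_k U_k = 0.$ We may assume that $i \geq 2.$ By Sah's lemma the exponents of
the $U_k$ are bounded. An element of the limit is therefore a torsion class in
$H^1(F, \Z_l(1-i))$ which vanishes at some finite place $v.$ The torsion subgroups of
$H^1(F, \Z_l(1-i))$ and $H^1(F_v, \Z_l(1-i))$ are $H^0(F, W(1-i))$ and
$H^0(F_v, W(1-i)).$ The first injects into the second, so the class is zero.
\end{proof}

\begin{proposition}\label{Klg}
Let $m \geq 1.$ If $m$ is even, then
$K_m(F, \Lambda) \to \prod_v K_m(F_v, \Lambda)$ is injective. If $m$ is odd, then
$K_m(F, \Lambda) \to \bigoplus_{v \in S} K_m(F_v, \Lambda)$ is surjective.
\end{proposition}

\begin{proof}
We may assume that $S$ contains the real places. We show by induction that both
assertions of Lemma \ref{cohlg} hold on every page $E_r$ of (\ref{ss}). The
differentials change the parity of $j.$ They vanish over $F_v$ unless $v$ is real,
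because they raise $j$ by at least $3.$

Let $a \in E_r(F)$ be a cycle of even degree which is a boundary over every $F_v.$
By surjectivity there is $b \in E_r(F)$ with $(d_r b)_v = a_v$ for all real $v.$ At the
other places both sides vanish. By injectivity $a = d_r b.$

Next let $b_v \in E_r(F_v),$ for $v \in S,$ be cycles of odd degree, and lift them to
$b \in E_r(F).$ Then $d_r b$ vanishes at every place, so $d_r b = 0.$

This proves both assertions for $E_{r+1},$ and hence for $E_{\infty}.$ The proposition
follows, since $m \equiv j \bmod 2$ and the filtrations on the abutments are finite.
\end{proof}

\begin{corollary}\label{lgcor}
\begin{enumerate}
\item $K^w_{2n}(F)_l \subset l K_{2n}(F)_l.$
\item The maps $K_{2n}(F)[l] \to \bigoplus_{v \in S} K_{2n}(F_v)[l]$ and
$K_{2n}(F)_l \to \bigoplus_{v \in S} K_{2n}(F_v)_l$ are surjective.
\item If $m = 0$ or $m$ is odd, then $WK_m(F) = \dv K_m(F) = 0.$
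\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from the Bockstein sequences and Proposition \ref{Klg}, in
degrees $2n$ and $2n+1$ respectively. Part (3) is clear for $m \leq 1.$ Let $m \geq 3$ be
odd. Then $\dv K_m(F) = 0$ by finite generation. If $L$ is $F$ or $F_v,$ then
$K_{m+1}(L) \otimes W = 0$ by section \ref{known}, so $K_{m+1}(L, W) = K_m(L)_l.$ Thus
Proposition \ref{Klg} gives $WK_m(F)_l = 0$ for every $l.$ Since $WK_m(F)$ is torsion,
it vanishes.
\end{proof}

\section{Capitulation of divisible elements}

In this section $F$ is a number field containing $\mu_{2l}.$ In particular $F$ is
totally imaginary. Put $R := \mathcal{O}_F[1/l].$ For a finite set $\Sigma$ of primes of
$R,$ let $\spec R_{\Sigma}$ be the complement of $\Sigma$ in $\spec R.$ For $i \in \Z$ and
$k \geq 1$ there is the localization sequence, with Gysin maps $g_{\q}:$
\begin{multline}\label{gysin}
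H^1(R_{\Sigma}, \Z/l^k(i+1)) \longrightarrow
\bigoplus_{\q \in \Sigma} H^0(k_{\q}, \Z/l^k(i)) \\
\stackrel{\sum g_{\q}}{\longrightarrow} H^2(R, \Z/l^k(i+1))
\longrightarrow H^2(R_{\Sigma}, \Z/l^k(i+1)).
\end{multline}
Since $H^0(k_{\q}, \Z_l(n)) = 0,$ the $l$-adic localization sequences give
$H^1(R_{\Sigma}, T) = H^1(R, T)$ and $H^1(F_{\q}, T) = H^1(k_{\q}, T).$ Together with
(\ref{QL}), they also identify $H^2(R_{\Sigma}, T)$ with the subgroup of $K_{2n}(F)_l$ on
which the residue maps
$$\partial_{\q} \, : \, K_{2n}(F)_l \to H^1(k_{\q}, \Z_l(n)) \cong H^0(k_{\q}, W(n))$$
vanish for all primes $\q \notin \Sigma$ of $R.$ The target of $\partial_{\q}$ is cyclic,
and its order is the $l$-part of $N\q^{\,n} - 1.$

If $N\q \equiv 1 \bmod l^k$ for all $\q \in \Sigma,$ we consider the reduction map
$$\rho_{\Sigma} \, : \, H^1(R, T) \to \bigoplus_{\q \in \Sigma} H^1(k_{\q}, T/l^k).$$
Evaluation at Frobenius identifies each summand with $T/l^k \cong \Z/l^k.$

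\subsection{A bound from genus theory}

\begin{lemma}\label{genus}
Assume that $N\q \equiv 1 \bmod l^k$ for all $\q \in \Sigma.$ Let $F'/F$ be cyclic of
degree $l^k$ and unramified outside $\Sigma$ and $l,$ with ramification indices
$e_{\q}.$ Put
$$Y := \{ y \in H^2(R_{\Sigma}, T) \, : \, e_{\q} \, \partial_{\q} y = 0
\text{ for all } \q \in \Sigma \}.$$
Then the image of $Y$ in $K_{2n}(F')$ has order at most
$|H^2(R, T)| \cdot |\coker \rho_{\Sigma}|.$
\end{lemma}

\begin{proof}
Let $G := G(F'/F),$ let $R'$ be the integral closure of $R_{\Sigma}$ in $F',$ and put
$V := H^1(R', T).$ Let $C$ be the kernel of
$H^2(R_{\Sigma}, T) \to H^2(R', T) \subset K_{2n}(F').$ Since $H^0(R', T) = 0,$ the
Hochschild--Serre spectral sequence gives
$$V^G = H^1(R, T), \qquad C \cong H^1(G, V).$$
The first equality, applied to the intermediate fields, shows that $V^H$ has rank
$r_2(F)[G:H]$ for every subgroup $H$ of $G.$ For a cyclic $l$-group these ranks
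determine a representation over $\Q_l.$ Hence $V \otimes \Q \cong \Q_l[G]^{r_2(F)},$ and
the Herbrand quotient of $V$ is $1.$ Therefore
$$|C| = |H^1(R, T)/\cores V|.$$

Let $\QQ$ be a prime of $F'$ over $\q \in \Sigma.$ Every class in $H^1(F'_{\QQ}, T)$ is
unramified, so it is a restriction from the maximal unramified subextension of
$F'_{\QQ}/F_{\q}.$ Its corestriction to $F_{\q}$ is thus a multiple of $e_{\q}.$ It
follows that $\rho_{\Sigma}$ induces a map
$H^1(R, T)/\cores V \to \bigoplus_{\q} \Z/e_{\q}.$ Its cokernel is a quotient of
$\coker \rho_{\Sigma},$ so
$$|C| \, \geq \, |\coker \rho_{\Sigma}|^{-1} \prod_{\q \in \Sigma} e_{\q}.$$

Restriction to $F'$ multiplies the residue at $\q$ by $e_{\q},$ and $H^0(k_{\q}, W(n))$
injects into $H^0(k_{\QQ}, W(n)).$ Hence $C \subset Y.$ The targets of the residue maps
are cyclic, so $|Y| \leq |H^2(R, T)| \prod_{\q} e_{\q}.$ The two inequalities give the
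required bound for $|Y/C|.$
\end{proof}

\subsection{Auxiliary primes}

\begin{lemma}\label{primes}
Let $x \in \dv K_{2n}(F)_l$ and let $2 \leq s \leq r_2(F).$ There is an integer $c$ with
the following property. For every $k \geq 1$ there is a set
$\Sigma = \{\q_1, \dots, \q_s\}$ of $s$ primes of $R,$ with $N\q_j \equiv 1 \bmod l^k,$
such that:
\begin{enumerate}
\item[(a)] $x \in l^k H^2(R_{\{\q_j\}}, T)$ for $1 \leq j \leq s;$
\item[(b)] for $2 \leq j \leq s$ there is a character $\chi_j : G_F \to \Z/l^k,$
unramified outside $l, \q_1, \q_j,$ which is surjective on the inertia group at $\q_j;$
\item[(c)] $|\coker \rho_{\Sigma}| \leq l^c.$
\end{enumerate}
\end{lemma}

\begin{proof}
The residues of $x$ vanish, since they are divisible elements of finite groups. So
$x \in H^2(R, T).$ Choose $z_1, \dots, z_s \in H^1(R, T)$ which form a basis of a free
direct summand. Choose $\gamma \in G_F$ on which the $l$-adic cyclotomic character takes
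a value $u$ of infinite order. With $v_l$ denoting the $l$-adic valuation, put
$$a := v_l \bigl( (u^{n+1} - 1)(u^{n+1} - u)(u^{n+1} - u^{-n}) \bigr), \qquad
c := (a+1)s.$$
These numbers are finite because $n \geq 1.$

Now fix $k.$ Put $E := F(\mu_{l^k})$ and $R_E := \mathcal{O}_E[1/l].$ Fix a generator
$\zeta$ of $\mu_{l^k}.$ It gives a generator $\zeta^{\otimes i}$ of $\Z/l^k(i)$ for every
$i \in \Z.$
\medskip

\noindent
\emph{Step 1. Three homomorphisms on $G_E.$}
Let $\phi_i$ be the composition
$$G_E \to \Pic R_E \to H^2(R_E, \Z/l^k(1)) \to H^2(R_E, \Z/l^k(i+1))
\to H^2(R, \Z/l^k(i+1))$$
of the Artin map, the cycle class map, the product with $\zeta^{\otimes i},$ and the
corestriction. Let $\q$ be a prime of $R$ which splits completely in $E,$ and let
$\QQ \mid \q.$ Gysin maps commute with corestriction, so
\begin{equation}\label{frob}
\phi_i(\Fr_{\QQ}) = g_{\q}(\zeta^{\otimes i}).
\end{equation}
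Here $\zeta^{\otimes i}$ is regarded as a generator of $H^0(k_{\q}, \Z/l^k(i))$ by means
of $k_{\q} = k_{\QQ}.$ We will use $\phi_n$ and $\phi_{-1}.$ The third homomorphism is
$$\psi \, : \, G_E \to (T/l^k)^s \cong (\Z/l^k)^s, \qquad
\psi(\sigma) := (z_1(\sigma), \dots, z_s(\sigma)).$$
The Artin map and the cycle class map are equivariant for $G(E/F),$ and the
corestriction is invariant. This gives the first of the following formulas, and the
cocycle relation gives the second:
\begin{equation}\label{weights}
\phi_i(\gamma \sigma \gamma^{-1}) = u^{-i} \phi_i(\sigma), \qquad
\psi(\gamma \sigma \gamma^{-1}) = u^{n+1} \psi(\sigma).
\end{equation}

\noindent
\emph{Step 2. Put $G_0 := \ker \phi_n \cap \ker \phi_{-1}.$ Then
$\psi(G_0) \supset l^a (\Z/l^k)^s.$}
The images of the $z_i$ in $H^1(R, T)/l^k \subset H^1(F, T/l^k)$ are linearly independent
over $\Z/l^k.$ The kernel of restriction from $F$ to $E$ is $H^1(G(E/F), T/l^k),$ and by
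Sah's lemma it is killed by $u^{n+1} - 1.$ So $u^{n+1} - 1$ kills every linear form on
$(\Z/l^k)^s$ which vanishes on $\psi(G_E).$ By duality it kills $\coker \psi.$

All three homomorphisms factor through $G_E^{ab}/l^k,$ on which $\gamma$ acts by
conjugation. By (\ref{weights}), the image of the operator
$(\gamma - u)(\gamma - u^{-n})$ is killed by $\phi_{-1}$ and by $\phi_n.$ The same operator
multiplies the values of $\psi$ by $(u^{n+1} - u)(u^{n+1} - u^{-n}).$ This proves the
claim.
\medskip

\noindent
\emph{Step 3. The image $\bar{x}$ of $x$ in $H^2(R, T/l^k)$ lies in $\phi_n(G_E).$}
Put $b := v_l(n).$ For every prime $\q$ of $R$ we have $N\q \equiv 1 \bmod l,$ and
$N\q \equiv 1 \bmod 4$ if $l = 2.$ Hence $v_l(N\q^{\,n} - 1) = v_l(N\q - 1) + b.$ If $\q$
does not split completely in $E,$ this number is less than $k + b.$

Write $x = l^{2k+b} y$ with $y \in K_{2n}(F)_l.$ The set $\Sigma_0$ of primes at which
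$l^{k+b} y$ has a nonzero residue is finite, and all of them split completely in $E.$
Since $x \in l^k H^2(R_{\Sigma_0}, T),$ the class $\bar{x}$ vanishes in
$H^2(R_{\Sigma_0}, T/l^k).$ The claim now follows from (\ref{gysin}) and (\ref{frob}).
\medskip

\noindent
\emph{Step 4. Choice of the primes.}
Choose $\sigma_0 \in G_E$ with $\phi_n(\sigma_0) = \bar{x},$ and lift $\psi(\sigma_0)$ to
$d = (d_1, \dots, d_s) \in \Z_l^s.$ Let $\varepsilon_1, \dots, \varepsilon_s$ be the standard
basis of $\Z_l^s.$ The matrix with rows $d + l^h \varepsilon_j$ has determinant
$$l^{h(s-1)} (l^h + d_1 + \dots + d_s).$$
The values of the second factor for $h = a$ and $h = a + 1$ differ by an element of
valuation $a,$ so one of them has valuation at most $a.$ Fix such an $h.$ Then the
determinant has valuation at most $c.$ By Step 2 there are $\sigma_j \in \sigma_0 G_0$
with $\psi(\sigma_j) = d + l^h \varepsilon_j \bmod l^k.$

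By Chebotarev's theorem there are primes $\QQ_1, \dots, \QQ_s$ of $R_E,$ lying over
distinct primes $\q_1, \dots, \q_s$ which split completely in $E,$ such that $\Fr_{\QQ_j}$
and $\sigma_j$ have the same image under $(\phi_n, \phi_{-1}, \psi).$

We have $\phi_n(\Fr_{\QQ_j}) = \bar{x}.$ By (\ref{frob}) and (\ref{gysin}) the class
$\bar{x}$ vanishes in $H^2(R_{\{\q_j\}}, T/l^k),$ which gives (a).

Next, $\phi_{-1}(\Fr_{\QQ_j}) = \phi_{-1}(\Fr_{\QQ_1}).$ For $j \geq 2,$ (\ref{frob}) and
(\ref{gysin}) with $i = -1$ give a class $\chi_j \in H^1(R_{\{\q_1, \q_j\}}, \Z/l^k)$ whose
residue at $\q_j$ is a generator. The residue of a character is its restriction to the
tame inertia group, so (b) holds.

Finally, the matrix of $\rho_{\Sigma}$ on $z_1, \dots, z_s$ has rows $\psi(\sigma_j).$ The
bound on the determinant gives (c).
\end{proof}

\subsection{Capitulation inside a given field}

\begin{theorem}\label{capit}
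Let $L$ be an algebraic extension of $F$ such that
$r := \dim_{\F_l} L^{\times}/L^{\times l}$ is at most $r_2(F) - 2.$ Then every
$x \in \dv K_{2n}(F)_l$ dies in a cyclic extension of $F$ contained in $L.$
\end{theorem}

\begin{proof}
Apply Lemma \ref{primes} with $s = r + 2,$ and with $k$ so large that
$l^k \geq l^c \, |H^2(R, T)|.$ By Kummer theory $\Hom(G_L, \Z/l^k)[l]$ has dimension $r.$ So
every subgroup of $\Hom(G_L, \Z/l^k)$ is generated by $r$ elements. Consequently the
kernel of the map
$$(\Z/l^k)^{r+1} \to \Hom(G_L, \Z/l^k), \qquad
(a_2, \dots, a_s) \mapsto \sum_{i=2}^s a_i \chi_i|_{G_L},$$
is not contained in $l(\Z/l^k)^{r+1}.$ We obtain a character $\chi = \sum a_i \chi_i$ which
vanishes on $G_L$ and has some coefficient $a_j$ prime to $l.$

On the inertia group at $\q_j$ the character $\chi$ agrees with $a_j \chi_j.$ So the fixed
field $F' \subset L$ of $\ker \chi$ is cyclic of degree $l^k$ over $F,$ is unramified
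outside $\Sigma$ and $l,$ and has $e_{\q_j} = l^k.$ By (a) we can write $x = l^k y$ with
$y \in H^2(R_{\{\q_j\}}, T).$ Since $l^k \partial_{\q_j} y = \partial_{\q_j} x = 0,$ the
element $y$ lies in the group $Y$ of Lemma \ref{genus}. By that lemma and (c), the image
of $Y$ in $K_{2n}(F')$ is an $l$-group of order at most $l^k.$ Hence $x = l^k y$ dies in
$F'.$
\end{proof}

\section{Wild kernels and small fields}

From now on no assumption is made on the roots of unity in $F.$

\subsection{Places of small fields}

\begin{lemma}\label{small}
Let $L$ be an $l$-small field.
\begin{enumerate}
\item The field $L(\mu_{2l})$ and the algebraic closure $L_0$ of $\Q$ in $L$ are
$l$-small, and $[L_0 : \Q] = \infty.$
\item If $L$ is algebraic over $\Q,$ then the set $S_L$ of places $w$ with
$K_{2n}(L_w)_l \neq 0$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For odd $l$ we have $L(\mu_{2l}) = L(\mu_l).$ For $l = 2$ and $\mu_4 \not\subset L,$ use
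the exact sequence $L^{\times}/2 \to L(\mu_4)^{\times}/2 \to L^{\times}/2$ given by the
inclusion and the norm. The extension $L/L_0$ is regular, so $L_0(\mu_l)$ is
algebraically closed in $L(\mu_l).$ Hence $L_0(\mu_l)^{\times}/l$ injects into
$L(\mu_l)^{\times}/l.$ Finally, no number field is $l$-small.

(2) Put $L' := L(\mu_l).$ By weak approximation in the number fields contained in $L',$
the finite group $(L')^{\times}/l$ maps onto the sum of the groups $(L'_{w'})^{\times}/l$
over any finite set of places $w'.$ Hence $H^1(L'_{w'}, \mu_l) = 0$ for almost all $w'.$
As $[L':L]$ is prime to $l,$ for almost all $w$ we get $H^1(L_w, \Z/l(i)) = 0$ for every
$i.$ This excludes the case $l = 2,$ $L_w = \R,$ so such an $L_w$ has $l$-cohomological
dimension at most $2.$ Then (\ref{ss}) gives $K_{2n+1}(L_w, \Z/l) = 0,$ and therefore
$K_{2n}(L_w)[l] = 0.$
\end{proof}

Extension of scalars preserves the groups $K^w_{2n}.$ For an algebraic extension $L$ of
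$\Q$ put
$$P(L) := \varinjlim_{F} K^w_{2n}(F)_l \, \subset \, K_{2n}(L)_l,$$
where $F$ runs over the number fields contained in $L.$

\begin{lemma}\label{compact}
Let $F \subset L$ be a number field and let $y \in K_{2n}(F)_l.$ Assume that for every
place $w$ of $L$ with $K_{2n}(L_w)_l \neq 0$ there is a number field $F',$ with
$F \subset F' \subset L,$ such that $y$ maps into $\dv K_{2n}(F'_w).$ Then the image of $y$
in $K_{2n}(L)$ lies in $P(L).$
\end{lemma}

\begin{proof}
If $K_{2n}(L_w)_l = 0,$ then $y$ dies in some $F'_w.$ So the assumption holds for every
$w.$ For a number field $F'$ between $F$ and $L,$ let $Z(F')$ be the set of places $v$ of
$F'$ with $y_v \notin \dv K_{2n}(F'_v).$ These sets are finite by section \ref{known}, and
they form an inverse system. Its limit is empty by the assumption. Hence some $Z(F')$
is empty.
\end{proof}

\subsection{Vanishing of the wild kernel}

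\begin{theorem}\label{vanish}
Let $L$ be an $l$-small field containing a number field $F.$ Then $K^w_{2n}(F)_l$ dies
in $L,$ and the image of $K_{2n}(F)_l$ in $K_{2n}(L)$ is finite.
\end{theorem}

\begin{proof}
By Lemma \ref{small} (1) we may assume that $L$ is algebraic over $\Q.$ We first prove
that $P(L) = 0.$

Suppose that $\mu_{2l} \subset L,$ and put $r := \dim_{\F_l} L^{\times}/L^{\times l}.$ Since
$L$ has infinite degree, every element of $P(L)$ comes from $K^w_{2n}(F')_l$ for a number
field $F' \subset L$ with $\mu_{2l} \subset F'$ and $r_2(F') \geq r + 2.$ It vanishes by
(\ref{wdiv}) and Theorem \ref{capit}.

In general we have just seen that $P(L(\mu_{2l})) = 0,$ so $P(L)$ is killed by
$[L(\mu_{2l}) : L].$ It is therefore enough to show that $P(L) = lP(L).$ Let
$x \in K^w_{2n}(F')_l$ for a number field $F' \subset L,$ and let $S$ be the finite set of
places of $F'$ below $S_L.$ By Corollary \ref{lgcor} (1) we can write $x = ly$ with
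$y \in K_{2n}(F')_l.$ For $v \in S$ the element $ly_v$ lies in the divisible group
$\dv K_{2n}(F'_v).$ Hence there is $t_v \in K_{2n}(F'_v)[l]$ with
$y_v - t_v \in \dv K_{2n}(F'_v).$ By Corollary \ref{lgcor} (2) the $t_v$ are the components
of some $t \in K_{2n}(F')[l].$ Now $x = l(y - t),$ and $y - t$ maps into $P(L)$ by Lemma
\ref{compact}. Thus $P(L) = 0,$ which is the first assertion.

Consider the elements $y \in K_{2n}(F)_l$ with $y_v \in \dv K_{2n}(F_v)$ for all $v$ below
$S_L.$ They form a subgroup of finite index, and by Lemma \ref{compact} they map into
$P(L) = 0.$ This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $\Omega$ be the maximal prosolvable extension of $F,$ and put
$\mathcal{G} := G(\Omega/F).$ For $g \in \mathcal{G}^r$ let $L_g \subset \Omega$ be the field
fixed by the entries of $g.$ The field $L_g(\mu_l)$ and its cyclic extensions lie in
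$\Omega,$ and $G(\Omega/L_g(\mu_l))$ is finitely generated. So $L_g$ is small. By Theorem
\ref{vanish} the finite group $K^w_{2n}(F)$ dies in a finite extension $F_g \subset L_g$ of
$F.$

The open sets $G(\Omega/F_g)^r$ cover the compact space $\mathcal{G}^r.$ Choose a finite
subcover, and a finite Galois extension $M \subset \Omega$ of $F$ containing the
corresponding fields $F_g.$ Any $r$ elements of $G(M/F)$ then fix one of these fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The group $K_{2n}(L)$ is torsion, so we may fix $l.$ The last assertion is Lemma
\ref{small} (2). The kernel of $K_{2n}(L)_l \to \bigoplus_{w \in S_L} K_{2n}(L_w)_l$ lies in
$P(L)$ by Lemma \ref{compact}, so it is zero.

Take an element of the target. For a large enough number field $F \subset L,$ the places
in $S_L$ have distinct restrictions to $F,$ and the element comes from
$\bigoplus_{w \in S_L} K_{2n}(F_w)_l.$ By Corollary \ref{lgcor} (2) it comes from
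$K_{2n}(F)_l.$
\end{proof}

\begin{remark}
The summands at the finite places can be written in terms of cohomology. For a finite
place $v$ of a number field $F,$ the group $K_{2n}(F_v)_l$ is the quotient of
$H^1(F_v, W(n+1))$ by a divisible subgroup. It is finite, by Corollary \ref{lgcor} (2)
and the case $L = F_v$ of Theorem \ref{vanish}. Hence it is $H^2(F_v, T),$ and
$K_{2n}(L_w)_l \cong \varinjlim_{F \subset L} H^2(F_w, T).$
\end{remark}

\begin{example}
In Theorem \ref{vanish} smallness cannot be replaced by cohomological dimension $1.$ Let
$l = 691.$ Then $\dv K_{22}(\Q)_l \cong \Z/691$ by \cite[section 4.2]{Ba2}. Let $L$ be the
maximal real subfield of $\Q^{ab}.$ By Borel's theorem $K_{23}(\Q)$ and $K_{23}(L)$ are
torsion. So $K_{22}(\Q)_l \to K_{22}(L)_l$ is the restriction map
$H^1(\Q, W(12)) \to H^1(L, W(12)).$ By Sah's lemma its kernel is killed by $u^{12} - 1$
for all $u \in \Z_l^{\times},$ hence is zero. Since $[\Q^{ab} : L] = 2,$ the group
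$\dv K_{22}(\Q)_l$ injects into $K_{22}(\Q^{ab}).$
\end{example}

\section{Wild kernels and the ring of adeles}

\subsection{Number fields}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{vanish}, applied to the primary components of $x,$ shows that (1) implies (2).

Assume (2). For $\sigma \in G_F$ the fixed field $\overline{F}^{\sigma}$ is small, so $x$
dies in a finite extension of $F$ fixed by $\sigma.$ By compactness there are finite
extensions $F_1, \dots, F_t$ in which $x$ dies and such that $G_F = \bigcup_j G_{F_j}.$ Let
$M/F$ be a finite Galois extension containing all of them. If $v$ is finite and
unramified in $M,$ then a Frobenius element at $v$ fixes some $F_j,$ so $F_j$ embeds in
$F_v$ over $F.$ For each of the finitely many other places, the algebraic closure of $F$
in $F_v$ is small by Lemma \ref{small} (1). So $x$ dies in a finite extension of $F$ inside
$F_v,$ which we add to the list. This proves (3).

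Assume (3). Partition the places into sets $P_1, \dots, P_t$ so that there is an
$F$-embedding $F_j \to F_v$ for every $v \in P_j,$ and fix such embeddings. Then
$\A_F = \A_1 \times \dots \times \A_t,$ where $\A_j$ is the restricted product of the $F_v$
over $P_j.$ An element of $F_j$ is integral at almost all places, so the embeddings
define a homomorphism of $F$-algebras $F_j \to \A_j.$ Hence $x$ dies in every $\A_j,$ and
so in $\A_F.$ This proves (4).

The implications $(4) \Rightarrow (5) \Rightarrow (1)$ are immediate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
If $m = 0$ or $m$ is odd, all three groups vanish by Corollary \ref{lgcor} (3). For
$m = 2n,$ Theorem \ref{main} identifies the last two groups with $K^w_{2n}(F).$ This group
contains $\dv K_{2n}(F),$ and the index is given by the theorem of Weibel \cite{We1}
recalled in the introduction.
\end{proof}

\subsection{Central simple algebras}

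\begin{proof}[Proof of Theorem \ref{csa}]
Write $A_B := A \otimes_F B.$ For a finite extension $L'/L$ of fields over $F,$ the kernel
of $K_{2n}(A_L) \to K_{2n}(A_{L'})$ is killed by $[L':L].$ Let $F'/F$ be a finite splitting
field of $A.$ Then $K_{2n}(A_{F'}) \cong K_{2n}(F'),$ so $K_{2n}(A)$ is torsion.

Let $v$ be a place of $F$ and let $w$ be a place of $F'$ over $v.$ By Theorem \ref{vanish}
the image of $K_{2n}(F')_l$ in $K_{2n}(F'_w)$ is finite. Hence the image of $K_{2n}(A)_l$ in
$K_{2n}(A_{F_v})$ has finite exponent, and $\dv K_{2n}(A)_l$ maps to zero. This proves the
inclusion.

Now let $x \in WK_{2n}(A),$ let $\sigma \in G_F$ and put $L := \overline{F}^{\sigma}.$ We claim
that $x$ dies in $A_L.$ By Artin--Schreier theory, either $L$ is real closed or the
procyclic group $G_L$ is torsion free. In the first case $L$ is $F$-isomorphic to the
algebraic closure of $F$ in a real completion $F_v.$ Every finitely generated
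$L$-subalgebra of $F_v$ has an $L$-point, by the Artin--Lang theorem. So $K_{2n}(A_L)$
injects into $K_{2n}(A_{F_v}),$ and the claim follows. In the second case the Brauer
group of $L$ vanishes, so $A$ splits over a finite extension $F'' \subset L$ of $F.$ The
image of $x$ in $K_{2n}(A_{F''}) \cong K_{2n}(F'')$ lies in $WK_{2n}(F''),$ and it dies in
$L$ by Theorem \ref{main}.

As in the proof of $(2) \Rightarrow (3),$ we get finite extensions $F_1, \dots, F_t$ of $F$
such that $x$ dies in each $A_{F_j},$ and such that every $F_v$ with $v$ outside a finite
set $S$ receives an $F$-embedding of some $F_j.$ As in the proof of
$(3) \Rightarrow (4),$ the ring $\A_F$ is the product of the $F_v$ for $v \in S$ and of
$F_j$-algebras $\A_j$ for $1 \leq j \leq t.$ The element $x$ dies over each factor, and hence
in $A \otimes_F \A_F.$ The opposite inclusion is clear.
\end{proof}

\subsection{Function fields}
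Let $F$ be a global field of characteristic $p,$ with field of constants $\F_q.$ For
$m \geq 2$ the group $K_m(F)$ is torsion without $p$-torsion, and for odd $m \geq 3$ it is
equal to $K_m(\F_q)$ \cite[VI.6]{We2}. Let $l \neq p.$

\begin{lemma}\label{eps}
For smooth $\F_p$-algebras $B,$ and hence for all fields of characteristic $p,$ there is
a natural homomorphism
$$\epsilon \, : \, K_{2n}(B)_l \to H^1(B, W(n+1)).$$
It is an isomorphism for $B = F.$
\end{lemma}

\begin{proof}
The map to \'etale K-theory, followed by the edge map of the spectral sequence
\cite[Proposition 5.2]{DF}, gives a natural map $K_{2n+1}(B, W) \to H^1(B, W(n+1)).$ For
$B = F$ it is an isomorphism, by the Quillen--Lichtenbaum conjecture and because
$\mathrm{cd}_l F = 2.$

Let $B$ be smooth. For $j \leq 1$ the weights of
$H^j(B \otimes \overline{\F}_p, \Q_l)$ are at most $2$ \cite[section 3.3]{De}. So Frobenius
has no eigenvalue $1$ on the twists of these spaces by $n + 1 \geq 2.$ By the
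Hochschild--Serre spectral sequence $H^1(B, W(n+1))$ is finite. The map above therefore
kills the divisible subgroup $K_{2n+1}(B) \otimes W,$ and the quotient by this subgroup is
$K_{2n}(B)_l.$ A field of characteristic $p$ is a filtered union of smooth
$\F_p$-algebras, so the construction extends to fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ff}]
For $m \leq 1$ and for odd $m$ we have $\dv K_m(F) = 0,$ and $K_m(F)$ injects into every
$K_m(F_v).$ For odd $m \geq 3$ this is because $K_m(\F_q)$ injects into $K_m$ of every finite
extension of $\F_q,$ and hence of every extension field. It remains to treat
$x \in K_{2n}(F)_l.$ Put $y := \epsilon(x).$

If $x$ is divisible then $x \in WK_{2n}(F),$ since the groups $K_{2n}(F_v)_l$ are finite.
Conversely, let $x \in WK_{2n}(F).$ We argue as in \cite[section 3.1]{Ba2}. The class $y$ is
locally trivial, and so is the obstruction in $H^2(F, \Z/l^k(n+1))$ to dividing it by
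$l^k.$ The dual module $\Z/l^k(-n)$ is split by a cyclic extension of $F.$ By Chebotarev's
theorem it has no nonzero locally trivial classes in $H^1.$ So the obstruction vanishes
by Poitou--Tate duality, and $x$ is divisible.

Finally suppose that $x$ dies in $\A_F.$ Lift $x$ to $K_{2n}(B_0)_l$ for a ring of
$S$-integers $B_0$ of $F.$ The lift dies in a finitely generated $B_0$-subalgebra $B$ of
$\A_F.$ Partition $\spec B$ into finitely many locally closed affine subschemes
$\spec B_j,$ $1 \leq j \leq t,$ which are smooth over $\F_p.$ Each projection $B \to F_v$
factors through one of the $B_j.$

By Lemma \ref{eps} the class $y$ comes from a class in $H^1(B_0, W(n+1))$ which vanishes
over $B_1, \dots, B_t.$ For large $k$ it therefore comes from a class
$y_k \in H^1(B_0, \Z/l^k(n+1))$ which vanishes over $B_1, \dots, B_t.$ This single class
$y_k$ vanishes over every $F_v.$ By Chebotarev's theorem it vanishes over $F(\mu_{l^k}).$
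Hence $y$ lies in
$$H^1(G(F\overline{\F}_q/F), \, W(n+1)) \, \cong \, W/(q^{n+1} - 1) \, = \, 0,$$
and $x = 0$ by Lemma \ref{eps}.
\end{proof}

\end{document}
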